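\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\WP}{Weil-Petersson}
\newcommand{\TS}{Teichm\"{u}ller space}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title{On the Sharp Asymptotic Bounds for the {\WP} Sectional Curvature of {\TS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A hyperbolic surface of fixed topology can degenerate in only one way: some of
its simple closed geodesics become short. It is therefore natural to measure the
geometry of {\TS} near infinity by the lengths of those geodesics.

Throughout, $\Sigma$ is a complete hyperbolic surface of finite area, of genus
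$g$ with $n\ge0$ cusps, and $3g-3+n>1$. We regard it as a point of {\TS}
$\mathcal T_{g,n}$ and write $l$ for the length of its shortest closed geodesic.
A primitive closed geodesic $\gamma$ is \emph{short} if its length $\ell_\gamma$
is at most $1/10$. The product of the lengths of all short geodesics is denoted
by $\sigma$; empty products equal $1$. The letters $c$ and $C$ stand for positive
constants that depend only on $(g,n)$ and may change from line to line.

The sectional curvature $K$ of the {\WP} metric is negative (\cite{Tr},
\cite{Wp86}), but it is not bounded away from zero (\cite{H1}). The main theorem
of Huang's preprint \cite{H2} asserts that $-(Cl)^{-1}\le K\le -Cl$, and that
there are tangent planes with curvature $O(l)$ and with curvature comparable to
$-1/l$. \emph{The inequality $K\le -Cl$ is false, so that theorem cannot be
proved as it was stated.} Wolpert \cite{Wp12} records that Huang withdrew this
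inequality, and asks for the precise upper bound in terms of $l$. In \cite{Wp19}
he proves $K\le-c\sigma^7$, and expects the optimal exponent to be three. The
other assertions are true. They follow, with sharp constants, from the expansion
of the curvature tensor in \cite{Wp12}; for lower bounds independent of the
topology see \cite{Teo} and \cite{BW}.

This paper gives short proofs of all the true assertions of Huang's theorem,
disproves the false one, and replaces it by a bound that is optimal in every
genus $g\ge2$.

\begin{theorem}\label{main}
Put $N=6g-7+3n$. At every point $\Sigma\in\mathcal T_{g,n}$, the {\WP} curvature
of every tangent plane satisfies
\[
-C/l\ \le\ K\ \le\ -c\max\{\,l^{N},\ \sigma^3\,\}.
\]
Moreover, at every point there is a plane with $K\le-c/l$ and a plane with
$|K|\le Cl$. In particular, $K$ has no lower bound and no negative upper bound on
$\mathcal T_{g,n}$.
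\end{theorem}

We begin with the very negative curvatures.

\begin{theorem}\label{holo}
All sectional curvatures at $\Sigma$ are at least $-C/l$, and some holomorphic
sectional curvature at $\Sigma$ is at most $-c/l$.
\end{theorem}

Next we find two kinds of almost flat planes.

\begin{theorem}\label{flat1}
There is a tangent plane at $\Sigma$ with $|K|\le Cl$.
\end{theorem}

The \emph{dual graph} of $\Sigma$ has a vertex for each component of the
complement of the short geodesics, and an edge for each short geodesic. For short
$\alpha\ne\beta$, let $P(\alpha,\beta)\le1$ be the largest value of
$\prod\ell_\gamma$, the product being over the edges of a path in this graph from
an endpoint of $\alpha$ to an endpoint of $\beta$.

\begin{theorem}\label{flat2}
For any two distinct short geodesics $\alpha,\beta$ there is a tangent plane at
$\Sigma$ with $|K|\le C\ell_\alpha\ell_\beta P(\alpha,\beta)^3$.
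\end{theorem}

\begin{cor}\label{sharp}
For every $(g,n)$ and every $l\le1/10$ there are a surface with shortest geodesic
of length $l$ and a tangent plane there with $|K|\le Cl^2$. Hence no uniform bound
$K\le-cl$ holds. If $g\ge2$, neither of the exponents $N$ and $3$ in
Theorem~\ref{main} can be lowered.
\end{cor}

For closed surfaces of genus $g$, the exact rate of vanishing is thus $l^{6g-7}$.
We do not claim that $N$ is optimal when $g\le1$.

Every estimate is reduced to the Green's function $G$ of
$D=-2(\Delta-2)^{-1}$. No harmonic maps or asymptotic expansions are needed. The
main simplification is Lemma~\ref{gram}, which bounds $-K$ from below by the
infimum of $G$ in a few lines, using a Gram determinant. It replaces the analysis
of near equality in H\"older's inequality by which \cite{Wp19} passes from
$G\ge c\sigma^3$ to $K\le-c\sigma^7$, and it loses nothing in the exponent.

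Several ingredients come from earlier work. Double integrals like the one in
Lemma~\ref{square} were used by Wu \cite{Wu} to show that the curvature operator
is nonpositive, and inequality \eqref{abs} goes back to \cite{Wp86}. The mean
value and Schwarz lemma arguments of Lemma~\ref{norms} are standard (\cite{Teo},
\cite{Wp19}). The estimate $G\ge c\sigma^3$ away from the cusps, and the rule that
crossing a collar costs $\ell^3$ and crossing half of one costs $\ell$, are due to
Wolpert \cite{Wp19}. He counts twisting families of arcs, whereas we use the
maximum principle with the solutions $\cot\theta$ and $1-\theta\cot\theta$, which
also appear in \cite{H2}. Our test vectors are multiples of the gradients of
geodesic-length functions, as in \cite{Wp12} and \cite{Wp19}.

The paper is arranged as follows. Section 2 collects the background and rewrites
the curvature formula. Theorem~\ref{holo} is proved in section 3. In section 4 we
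build a barrier ($\S4.1$), prove Theorems~\ref{flat1} and~\ref{flat2} ($\S4.2$),
and deduce Corollary~\ref{sharp} ($\S4.3$). Section 5 contains the upper bound
and the proof of Theorem~\ref{main}.

\section{The Green's Function and {\TS}}

Besides elementary analysis we use three standard facts, all stated in this
section: the thick-thin decomposition, the series for $G$, and the
Tromba-Wolpert curvature formula.

\subsection{Collars and Cusps}

Write $\Sigma=\HH/\Gamma$, and let $|\Sigma|=2\pi m$ be its area, where
$m=2g-2+n$. Note that $N=3m-1$. The annular cover belonging to a short geodesic
$\gamma$ of length $\ell$ is
\[
Y_\gamma=\{\zeta=s+i\theta:\ 0<\theta<\pi\}/(s\sim s+\ell),
\qquad\text{with metric } \frac{|d\zeta|}{\sin\theta}.
\]
Here $\gamma=\{\theta=\pi/2\}$, the distance $r$ to $\gamma$ satisfies
$\cosh r=1/\sin\theta$, and
$\Delta=\sin^2\theta\,(\partial_s^2+\partial_\theta^2)$. A cusp is described by
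$z=x+iy$ modulo $z\mapsto z+1$, with metric $|dz|/y$.

We recall the following from \cite[Chapters 4 and 5]{Bu}. We have $l\le C$. The
short geodesics are simple and disjoint, so there are at most $3g-3+n$ of them.
The annuli $\{\ell/2\le\theta\le\pi-\ell/2\}$ around them and the cusp regions
$\{y>1/2\}$ embed disjointly in $\Sigma$. We call
\[
\cC_\gamma=\{\ell\le\theta\le\pi-\ell\}
\]
the \emph{collar} of $\gamma$, and we let $\Sigma_0$ be $\Sigma$ with the regions
$\{y>1\}$ removed. Removing the interiors of the collars from $\Sigma_0$ leaves
at most $m$ components, the \emph{thick pieces}. On them the injectivity radius
is at least $c$. Since the area is bounded, each has diameter at most $C$.

The tangent vectors at $\Sigma$ are the harmonic Beltrami differentials
$\mu=\bar\phi/\rho$, where $\rho$ is the hyperbolic metric and $\phi$ is an
integrable holomorphic quadratic differential. Put
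$\langle\mu,\nu\rangle=\int_\Sigma\mu\bar\nu\,dA$ and
$\|\mu\|^2=\langle\mu,\mu\rangle$. The {\WP} metric is
$2\Rea\langle\ ,\ \rangle$. By a unit vector we mean one with $\|\mu\|=1$.

\begin{lem}\label{norms}
Every tangent vector satisfies $\int_{\Sigma_0}|\mu|^2dA\ge\frac12\|\mu\|^2$ and
$\sup_\Sigma|\mu|^2\le Cl^{-1}\|\mu\|^2$.
\end{lem}

\begin{proof}
In a cusp, $|\mu|=y^2|\sum_{j\ge1}a_je^{2\pi ijz}|$, and each $y^2e^{-2\pi jy}$
decreases for $y\ge1/2$. By Parseval's identity, the mean of $|\mu|^2$ over a
horocycle decreases in $y$. The regions $\{1/2<y<1\}$ and $\{y>1\}$ have equal
area, so the first claim follows. By the Schwarz lemma in the variable
$e^{2\pi iz}$, the supremum of $|\mu|$ is attained at some $p\in\Sigma_0$.

Fix $r<\log2$, smaller than the lower bound for the injectivity radius on the
thick pieces. Let $B\subset\HH$ be the ball of radius $r$ about a lift of $p$.
Subharmonicity of $|\phi|^2$ in a disc coordinate centered at that lift gives
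$|\mu(p)|^2\le C\int_B|\mu|^2dA$. If $p$ is in a thick piece, $B$ embeds in
$\Sigma$. If $p\in\cC_\gamma$, then $B$ lies over the embedded annulus
$\{\ell_\gamma/2\le\theta\le\pi-\ell_\gamma/2\}$, so it covers each point at most
$1+2r/\ell_\gamma$ times. In both cases the multiplicity is at most $C/l$.
\end{proof}

\subsection{The Operator $D$}

The operator $D=2(2-\Delta)^{-1}$ is self-adjoint and positive on $L^2(\Sigma)$,
and $D1=1$. Its kernel is (\cite{F})
\[
G(p,q)=\sum_{A\in\Gamma}k\big(d(p,Aq)\big),\qquad k(r)=\frac1\pi Q_1(\cosh r),
\]
where $Q_1(x)=\frac x2\log\frac{x+1}{x-1}-1=\frac1{3x^2}+\frac1{5x^4}+\cdots$. Thus
\begin{equation}\label{kernel}
k(r)\ \ge\ \frac1{3\pi\cosh^2r}\ \ge\ \frac{e^{-2r}}{3\pi}.
\end{equation}
For bounded real functions, put
$(f_1,f_2)=\int_\Sigma f_2\,Df_1\,dA=\iint G(p,q)f_1(p)f_2(q)$. This form is
symmetric and positive semidefinite, so the Cauchy-Schwarz inequality against the
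constant function gives
\begin{equation}\label{mean}
(f,f)\ge\frac1{|\Sigma|}\Big(\int_\Sigma f\,dA\Big)^2 .
\end{equation}
Differential inequalities are meant in the sense of distributions. For a
continuous function $F\ge0$ and a positive measure $\lambda$,
\begin{equation}\label{compare}
(2-\Delta)F\ge2\lambda\quad\Longrightarrow\quad F\ge\int_\Sigma G(\cdot,q)\,d\lambda(q).
\end{equation}
To see this, lift to $\HH$ and apply the maximum principle on large discs, whose
Green's functions increase to $k$.

\subsection{The Curvature Formula}

Every real tangent plane is spanned by unit vectors $\mu,\nu$ with
$\Rea\langle\mu,\nu\rangle=0$. The Tromba-Wolpert formula (\cite{Tr},
\cite[\S4]{Wp86}; see also \cite[\S5]{Wp19}) gives its curvature as
\[
K=\Rea\int_\Sigma D(\mu\bar\nu)\,\mu\bar\nu\,dA
-\frac12\int_\Sigma D(\mu\bar\nu)\,\bar\mu\nu\,dA
-\frac12\int_\Sigma D(|\mu|^2)\,|\nu|^2dA .
\]

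\begin{lem}\label{square}
Write $\mu\bar\nu=u+iv$ with $u,v$ real, and put
$W(p,q)=|\mu(p)\nu(q)-\mu(q)\nu(p)|^2$, a function on $\Sigma\times\Sigma$. Then
\begin{equation}\label{sos}
-K=\frac14\iint_{\Sigma\times\Sigma}G\,W+2(v,v),
\end{equation}
and
\begin{equation}\label{abs}
|K|\le2(|\mu|^2,|\nu|^2).
\end{equation}
\end{lem}

\begin{proof}
The curvature formula reads $-2K=(|\mu|^2,|\nu|^2)-(u,u)+3(v,v)$. Expanding $W$
gives
\[
\tfrac12\iint G\,W=(|\mu|^2,|\nu|^2)-(u,u)-(v,v).
\]
These two identities yield \eqref{sos}. The second also shows that
$(v,v)\le(|\mu|^2,|\nu|^2)$, and then the first gives \eqref{abs}.
\end{proof}

Given any two unit vectors, we can multiply one of them by a complex number of
modulus one to arrange $\Rea\langle\mu,\nu\rangle=0$. This does not change the
right side of \eqref{abs}. So \emph{any} two unit vectors yield a plane that
satisfies \eqref{abs}.

\section{Holomorphic Sectional Curvature}

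We attach a tangent vector to each short geodesic in $\S3.1$, and use it to prove
Theorem~\ref{holo} in $\S3.2$.

\subsection{The Vector of a Short Geodesic}

Let $\gamma$ be short, of length $\ell$. On $Y_\gamma$, the differential
$\omega=\overline{d\zeta^2}/\rho$ has $|\omega|=\sin^2\theta$, so
$|\omega|\,dA=ds\,d\theta$ has total mass $\pi\ell$. Summing $\omega$ over the
fibers of $Y_\gamma\to\Sigma$ therefore gives a convergent Poincar\'e series. It
is a tangent vector $\Theta_\gamma$ with $\int_\Sigma|\Theta_\gamma|\,dA\le\pi\ell$.

The band $B_\gamma=\{\pi/6\le\theta\le5\pi/6\}\subset\cC_\gamma$ has area
$2\sqrt3\,\ell$ and carries two thirds of the mass of $\omega$. By the triangle
inequality,
\[
\int_{B_\gamma}|\Theta_\gamma|\,dA\ \ge\ \int_{B_\gamma}|\omega|\,dA
-\int_{Y_\gamma\setminus B_\gamma}|\omega|\,dA=\frac{\pi\ell}3 .
\]
The Cauchy-Schwarz inequality now gives
\begin{equation}\label{mass}
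\|\Theta_\gamma\|^2\ \ge\ \int_{B_\gamma}|\Theta_\gamma|^2dA\ \ge\ \ell/4 .
\end{equation}
We set $\mu_\gamma=\Theta_\gamma/\|\Theta_\gamma\|$.

\subsection{Proof of Theorem 1.2}

For unit vectors, \eqref{abs}, the identity $D1=1$ and Lemma~\ref{norms} give
\[
|K|\le2\sup|\mu|^2\le C/l .
\]

By \eqref{sos}, the plane spanned by $\mu$ and $i\mu$ has
$K=-2(|\mu|^2,|\mu|^2)$. If $l>1/10$, then \eqref{mean} gives
$K\le-2/|\Sigma|\le-c/l$. Otherwise, let $\gamma$ be a geodesic of length $l$. By
Lemma~\ref{norms},
\[
\|\Theta_\gamma\|^2\le\pi l\,\sup|\Theta_\gamma|\le Cl^{1/2}\|\Theta_\gamma\| .
\]
Hence $\|\Theta_\gamma\|^2\le Cl$, and \eqref{mass} gives
$\int_{B_\gamma}|\mu_\gamma|^2dA\ge c$. Any $p,q\in B_\gamma$ are joined by at
least $1/l$ nonhomotopic paths of length at most $C$: go to $\gamma$, wind around
it $j$ times with $0\le j\le1/l$, and go on to $q$. So $G\ge c/l$ on
$B_\gamma\times B_\gamma$ by \eqref{kernel}, and
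$(|\mu_\gamma|^2,|\mu_\gamma|^2)\ge c/l$. \qed

\section{Asymptotic Flatness}

By \eqref{abs}, almost flat planes come from upper bounds for $D(|\mu_\beta|^2)$.
One barrier supplies all the bounds we need.

\subsection{A Barrier}

For a short geodesic $\beta$ with arclength measure $\delta_\beta$, let
\[
U_\beta(p)=\int_\beta G(p,q)\,ds(q),\qquad\text{so that}\qquad
(2-\Delta)U_\beta=2\delta_\beta .
\]
This single layer potential is continuous, and smooth up to $\beta$ from either
side.

\begin{lem}\label{barrier}
We have $U_\beta\le\sin^2\theta$ on $\cC_\beta$, and $U_\beta\le\ell_\beta^2$
outside $\cC_\beta$. On any other short geodesic $\alpha$ we have
$U_\beta\le2\ell_\alpha\ell_\beta^2P(\alpha,\beta)^3$.
\end{lem}

\begin{proof}
On a collar with core length $\ell$, put
\[
f(\theta)=1-(\theta-\varepsilon)\cot\theta,\qquad \varepsilon=\ell-\sin\ell\cos\ell .
\]
Direct computation gives
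\[
\Delta f=2f,\qquad
f'=\frac{\theta-\sin\theta\cos\theta-\varepsilon}{\sin^2\theta},\qquad
f=\sin^2\theta-f'\sin\theta\cos\theta .
\]
So $f'(\ell)=0$, $f'\ge0$ on the collar, and $f\le\sin^2\theta$ on $[\ell,\pi/2]$.
Also
\[
f(\ell)=\sin^2\ell,\qquad f(\pi/2)=1,\qquad f'(\pi/2)\ge1,\qquad f(\pi-\ell)\ge1/\ell .
\]
In particular $f(\ell)/f(\pi-\ell)\le\ell^3$.

For a vertex $V$ of the dual graph, let $w(V)\le1$ be the largest value of
$\prod\ell_\gamma^3$ over paths from an endpoint of $\beta$ to $V$. Then $w=1$ at
the endpoints of $\beta$, and the values of $w$ at the two endpoints of an edge
$\gamma$ have ratio between $\ell_\gamma^3$ and $\ell_\gamma^{-3}$. Define a
continuous positive function $F$ on $\Sigma$ as follows.
\begin{itemize}
\item On the part of $V$ outside the collars, cusps included,
$F=w(V)\sin^2\ell_\beta$.
\item On $\cC_\beta$, $F=f(\min\{\theta,\pi-\theta\})$.
\item On any other collar $\cC_\gamma$, $F=af(\theta)+bf(\pi-\theta)$, with $a,b$
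chosen to match the two boundary values $M,M'$ already prescribed.
\end{itemize}
In the last case $a,b\ge0$, because both $M/M'$ and $M'/M$ are at least
$\ell_\gamma^3\ge f(\ell_\gamma)/f(\pi-\ell_\gamma)$. Thus $F$ is convex in
$\theta$ there, and $F\le\max\{M,M'\}\le\ell_\beta^2$. On $\gamma$ itself,
\[
F=a+b=\frac{M+M'}{f(\ell_\gamma)+f(\pi-\ell_\gamma)}\le\ell_\gamma(M+M').
\]
So $F$ satisfies the three bounds claimed for $U_\beta$.

Away from $\beta$ and the boundary circles of the collars, $(2-\Delta)F\ge0$. At
each boundary circle, $F$ is constant on the outer side, and its derivative into
the collar is nonpositive because $f'(\ell)=0\le f'(\pi-\ell)$. These circles
therefore contribute nonnegative measures to $-\Delta F$. The corner along
$\beta$ contributes $2f'(\pi/2)\delta_\beta$. Hence
$(2-\Delta)F\ge2\delta_\beta$, and $U_\beta\le F$ by \eqref{compare}.
\end{proof}

\begin{lem}\label{Dmu}
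$D(|\mu_\beta|^2)\le C\ell_\beta^{-1}U_\beta$.
\end{lem}

\begin{proof}
Write $U=U_\beta$. Suppose $p\in\HH$ is at distance $r$ from a lift $L$ of
$\beta$. Parametrize $L$ by arclength from the foot of the perpendicular, so that
$\cosh d(p,L(s))=\cosh r\cosh s$. By \eqref{kernel},
\[
\int_Lk\big(d(p,q)\big)\,ds(q)\ge\frac2{3\pi\cosh^2r}.
\]
The term of $\Theta_\beta(p)$ belonging to $L$ has modulus $\cosh^{-2}r$. Summing
over $L$ gives $|\Theta_\beta|\le5U$, so $|\mu_\beta|^2\le C\ell_\beta^{-1}U^2$ by
\eqref{mass}. Since $0\le U\le1$ by Lemma~\ref{barrier},
\[
(2-\Delta)(2U-U^2)=2U^2+2|\nabla U|^2+4(1-U)\delta_\beta\ \ge\ 2U^2 .
\]
Now \eqref{compare} gives $D(U^2)\le2U-U^2\le2U$.
\end{proof}

By Lemma~\ref{Dmu} and the comment after Lemma~\ref{square}, each short $\beta$
and each unit vector $\nu$ yield a plane with
\begin{equation}\label{test}
|K|\le\frac C{\ell_\beta}\int_\Sigma U_\beta\,|\nu|^2dA .
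\end{equation}

\subsection{Proof of Theorems 1.3 and 1.4}

\begin{proof}[Proof of Theorem \ref{flat1}]
If $l>1/10$, every plane has $|K|\le C\le C'l$ by Theorem~\ref{holo}. Otherwise
let $\beta$ have length $l$. On $Y_\beta$, a quadratic differential has an
expansion $\sum_ja_je^{2\pi ij\zeta/l}d\zeta^2$. Since $3g-3+n>1$, there is a unit
vector $\nu$ whose quadratic differential has $a_0=0$. For $j\ge1$, the
substitution $\theta=lx$ gives
\[
\int_l^{\pi-l}e^{-4\pi j\theta/l}\sin^4\theta\,d\theta\ \le\ Cl^5e^{-4\pi j}
\ \le\ Cl^2\int_{l/2}^{\pi-l/2}e^{-4\pi j\theta/l}\sin^2\theta\,d\theta ,
\]
where the second step uses only $l/2\le\theta\le l$. The inequality between the
outer terms holds for $j\le-1$ as well, by the reflection
$\theta\mapsto\pi-\theta$. Multiply by $l|a_j|^2$ and sum. Parseval's identity
gives $\int_{\cC_\beta}\sin^2\theta\,|\nu|^2dA\le Cl^2\|\nu\|^2$. By
Lemma~\ref{barrier}, $\int_\Sigma U_\beta|\nu|^2dA\le Cl^2$, and \eqref{test}
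finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat2}]
Take $\nu=\mu_\alpha$ in \eqref{test}. The symmetry of $G$, followed by
Lemmas~\ref{Dmu} and~\ref{barrier} with $\alpha$ and $\beta$ interchanged, gives
\[
\int_\Sigma U_\beta|\mu_\alpha|^2dA=\int_\beta D(|\mu_\alpha|^2)\,ds
\le\frac C{\ell_\alpha}\int_\beta U_\alpha\,ds
\le C\ell_\alpha\ell_\beta^2P(\alpha,\beta)^3 .\qedhere
\]
\end{proof}

\subsection{Proof of Corollary 1.5}

Choose a pants decomposition and give all its curves length $l\le1/10$. Distinct
short geodesics are disjoint, so there are no other short geodesics. There are at
least two pants curves, and Theorem~\ref{flat2} gives a plane with $|K|\le Cl^2$.

For $g\ge2$, choose the decomposition as a chain. At its two ends put one-holed
tori, cut along curves $\alpha$ and $\beta$. Between them put $n$ once-punctured
annuli and $g-2$ two-holed tori. Cut each two-holed torus along two curves into
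two pairs of pants, each containing one of its boundary curves. The $m$ pairs of
pants lie in a row, and every path in the dual graph from $\alpha$ to $\beta$ has
at least $m-1$ edges. Thus $P(\alpha,\beta)=l^{m-1}$, and some plane has
$|K|\le Cl^{3m-1}=Cl^N$.

Finally, in the same decomposition let the boundary of one of the end tori have
length $t\to0$, and keep all other lengths equal to $1/10$. Then
$P(\alpha,\beta)\le t\le C\sigma$, so some plane has $|K|\le C\sigma^3$, while
$\sigma\to0$. \qed

\section{Curvature Bounds}

Let $G_0$ be the infimum of $G$ on $\Sigma_0\times\Sigma_0$. We bound the
curvature in terms of $G_0$ in $\S5.1$, estimate $G_0$ in $\S5.2$, and conclude
in $\S5.3$.

\subsection{A Gram Determinant}

\begin{lem}\label{gram}
Every tangent plane satisfies $-K\ge\min\{G_0/8,\ 2/|\Sigma|\}$.
\end{lem}

\begin{proof}
In the notation of Lemma~\ref{square}, $\langle\mu,\nu\rangle=it$, where
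$t=\int_\Sigma v\,dA\in[-1,1]$. Let $H$ and $H_0$ be the Gram matrices of
$\mu,\nu$ in $L^2(\Sigma)$ and in $L^2(\Sigma_0)$. Lemma~\ref{norms}, applied to
the complex combinations of $\mu$ and $\nu$, says that $H_0\ge\frac12H$. Expanding
$W$, we find
\[
\iint_{\Sigma_0\times\Sigma_0}W=2\det H_0\ \ge\ \tfrac12\det H=\tfrac12(1-t^2).
\]
By \eqref{sos} and \eqref{mean},
\[
-K\ \ge\ \frac{G_0}8\,(1-t^2)+\frac2{|\Sigma|}\,t^2 .\qedhere
\]
\end{proof}

\subsection{Crossing the Collars}

\begin{lem}\label{cross}
Let $F\ge0$ be continuous with $(2-\Delta)F\ge0$, let $\gamma$ be short of length
$\ell$, and let $M>0$.
\begin{itemize}
\item[(a)] If $F\ge M$ on some circle $\{\theta=\theta_1\}\subset\cC_\gamma$, then
$F\ge cM\ell^3$ on $\cC_\gamma$.
\item[(b)] If $F\ge M$ on both boundary circles of $\cC_\gamma$, then
$F\ge cM\ell$ on $\cC_\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The function $h(\theta)=1-\theta\cot\theta=\theta^2/3+\theta^4/45+\cdots$ has
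nonnegative Taylor coefficients and solves $\Delta h=2h$ on $(0,\pi)$. Also
$h(\ell/2)\le\sin^2(\ell/2)\le\ell^2/4$ and $h(\pi-\ell)\le\pi/\ell$. So
\[
\psi=\frac{M\ell}\pi\big(h(\theta)-h(\ell/2)\big)
\]
satisfies $(2-\Delta)\psi\le0$, vanishes at $\theta=\ell/2$, and is at most $M$ at
$\theta=\theta_1$. By the maximum principle,
\[
F\ \ge\ \psi\ \ge\ \frac{M\ell\,\theta^2}{12\pi}
\qquad\text{for }\ell\le\theta\le\theta_1 .
\]
This bound and its reflection in $\gamma$ give (a). For (b), take
$\theta_1=\pi-\ell$ to cover the half $\theta\ge\pi/2$, and reflect.
\end{proof}

\begin{pro}\label{green}
$G_0\ge c\max\{\,l^N,\ \sigma^3\,\}$.
\end{pro}

\begin{proof}
By \eqref{kernel}, it suffices to bound the symmetric function
\[
E(p,q)=\sum_{A\in\Gamma}e^{-2d(p,Aq)} .
\]
Clearly $E(q,q)\ge1$, and the triangle inequality gives
\begin{equation}\label{harnack}
E(p,q)\ge e^{-2d(p,p')}E(p',q).
\end{equation}
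On $\HH$ we have $(2-\Delta)e^{-2r}=2(\coth r-1)e^{-2r}\ge0$, with no mass at
$r=0$. So Lemma~\ref{cross} applies to $F=E(\cdot,q)$. If there is no short
geodesic, \eqref{harnack} gives $E\ge c$ on $\Sigma_0\times\Sigma_0$, which
suffices since $l\le C$. Assume now that $l\le1/10$.

Call the collars and the thick pieces \emph{blocks}. Given $p,q\in\Sigma_0$,
choose a sequence of distinct blocks leading from $q$ to $p$, in which consecutive
blocks share a boundary circle. If the first block is thick, $F\ge c$ on it by
\eqref{harnack}. If it is a collar $\cC_\gamma$, the circle through $q$ has length
at most $2$. Then $F\ge c$ on that circle, and $F\ge c\ell_\gamma^3$ on
$\cC_\gamma$ by Lemma~\ref{cross}(a). Each later thick piece costs a factor $c$,
by \eqref{harnack}, and each later collar $\cC_\gamma$ costs a factor
$c\ell_\gamma^3$, by Lemma~\ref{cross}(a). No block is repeated, so
$E(p,q)\ge c\sigma^3$.

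If $p$ and $q$ both lie in thick pieces, the sequence contains at most $m-1$
collars, and $E(p,q)\ge cl^{3(m-1)}$. Apply Lemma~\ref{cross}(b) first in the
variable $p$ and then in the variable $q$. This gives
$E\ge cl^{3(m-1)+2}=cl^N$ on all of $\Sigma_0\times\Sigma_0$.
\end{proof}

\subsection{Proof of Theorem 1.1}

Since $l\le C$ and $\sigma\le1$, Lemma~\ref{gram} and Proposition~\ref{green}
give $K\le-c\max\{l^N,\sigma^3\}$. The lower bound and the plane with $K\le-c/l$
come from Theorem~\ref{holo}. The plane with $|K|\le Cl$ comes from
Theorem~\ref{flat1}. Letting $l\to0$ gives the last assertion. \qed

\end{document}
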